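\documentclass[a4paper,USenglish,cleveref,thm-restate]{lipics-v2021}
\usepackage{amsmath,amssymb}
\hideLIPIcs
\nolinenumbers

\title{Unraveling Stacks and Queues:\\ Short Proofs for Mixed and Separated Layouts}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Unraveling Stacks and Queues}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Graph theory}
\keywords{stack number, queue number, mixed layouts, separated layouts}

\theoremstyle{plain}
\newtheorem{open}[theorem]{Open Problem}
\crefname{open}{Open Problem}{Open Problems}
\newcommand{\df}[1]{\emph{#1}}
\DeclareMathOperator{\qn}{qn}

\begin{document}
\maketitle

\begin{abstract}
It is a long-standing question whether the queue number of a graph can be bounded by a function of its stack number.
Katheder, Kaufmann, Pupyrev, and Ueckerdt (STACS 2025) proved that the answer is the same for stack layouts, for mixed layouts, for $3$-stack layouts, and for $1$-stack $1$-queue layouts.
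They also reduced the corresponding question for separated mixed layouts of bipartite graphs to the case of one stack and six queues.

We give short, self-contained proofs of both theorems.
In place of subdivisions and tree-layouts, we write several copies of the vertex set in a row and give each stack or queue its own copies, as in Kannan's unraveling of book embeddings.
In the separated setting, this lowers six queues to two, as Katheder et al.\ had anticipated.
\end{abstract}

\section{Introduction}

This paper is about linear layouts of finite simple graphs.
Such a layout arranges the vertices on a line and divides the edges into parts that avoid a certain pattern.

\subparagraph*{Stack, Queue, and Mixed Layouts.}
Fix a total order $<$ on the vertices of a graph $G$.
Edges $uv$ and $xy$ \df{cross} if their ends can be named so that $u<x<v<y$, and they \df{nest} if their ends can be named so that $u<x<y<v$.
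In particular, edges with a common end do neither.
A set of edges is a \df{stack} if no two of them cross and a \df{queue} if no two of them nest.
We call both \df{pages}, and we allow pages to be empty.
An \df{$s$-stack $q$-queue layout} consists of a vertex order and a partition of the edges into $s$ stacks and $q$ queues, and a graph that has one is an \df{$s$-stack $q$-queue graph}.
If only one kind of page is used, we speak of $s$-stack or $q$-queue layouts and graphs.
The least number of pages is the \df{stack number}~\cite{BK79} if all pages must be stacks, the \df{queue number} $\qn(G)$~\cite{HR92} if all must be queues, and the \df{mixed number} if both kinds are allowed.

\subparagraph*{Comparing the Parameters.}
Dujmovi\'c et al.~\cite{DEHMW22} found graphs of bounded queue number and unbounded stack number.
The opposite comparison goes back to 1992.

\begin{open}[Heath, Leighton, and Rosenberg~\cite{HLR92}]\label{open:stack}
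Is there an upper bound on the queue number that depends only on the stack number?
\end{open}

Dujmovi\'c and Wood~\cite{DW05} reduced this problem to $3$-stack graphs.
The next question formally asks for more, since every stack layout is a mixed layout.

\begin{open}[Alam et al.~\cite{ABGKP22}]\label{open:mixed}
Is there an upper bound on the queue number that depends only on the mixed number?
\end{open}

\subparagraph*{Separated Layouts.}
A layout of a bipartite graph with parts $A$ and $B$ is \df{separated} if one part comes entirely before the other.

\begin{open}[Katheder et al.~\cite{KKPU25}]\label{open:sep}
Is there an upper bound on the queue number of a bipartite graph that depends only on the number of pages in a separated mixed layout?
\end{open}

\subparagraph*{Our Contributions.}
We give simpler proofs of the two main results of Katheder, Kaufmann, Pupyrev, and Ueckerdt~\cite{KKPU25}.
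The first says, among other things, that \cref{open:stack,open:mixed} have the same answer.

\begin{restatable}[Katheder et al.~\cite{KKPU25}]{theorem}{NonSep}\label{thm:nonsep}
Either all or none of these statements hold.
\begin{enumerate}[(1)]
\item For some function $f$, all $s$-stack graphs $G$ satisfy $\qn(G)\le f(s)$.
\item For some constant $C$, all $3$-stack graphs $G$ satisfy $\qn(G)\le C$.
\item For some constant $C$, all $1$-stack $1$-queue graphs $G$ satisfy $\qn(G)\le C$.
\item For some function $f$, all $s$-stack $q$-queue graphs $G$ satisfy $\qn(G)\le f(s,q)$.
\end{enumerate}
\end{restatable}

The second concerns \cref{open:sep}.
The equivalence of (1)--(4) below is from~\cite{KKPU25}.
That (5) can be added to the list was suggested in the conclusions of that paper, and we know of no earlier proof.

\begin{restatable}{theorem}{Sep}\label{thm:sep}
Either all or none of these statements hold.
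\begin{enumerate}[(1)]
\item For some function $f$, all separated $s$-stack $q$-queue graphs $G$ satisfy $\qn(G)\le f(s,q)$.
\item For some function $f$, whenever $a_1,\dots,a_n,b_1,\dots,b_n$ is the order of a separated $s$-stack $q$-queue layout of a graph with parts $\{a_1,\dots,a_n\}$ and $\{b_1,\dots,b_n\}$, there is a permutation $\pi$ such that $a_{\pi(1)},\dots,a_{\pi(n)},b_{\pi(1)},\dots,b_{\pi(n)}$ is the order of an $f(s,q)$-queue layout.
\item For some function $f$, all separated $1$-stack $q$-queue graphs $G$ satisfy $\qn(G)\le f(q)$.
\item For some constant $C$, all separated $1$-stack $6$-queue graphs $G$ satisfy $\qn(G)\le C$.
\item For some constant $C$, all separated $1$-stack $2$-queue graphs $G$ satisfy $\qn(G)\le C$.
\end{enumerate}
\end{restatable}

The original proofs subdivide the edges and route them through tree-layouts.
They rely on two technical lemmas of Dujmovi\'c and Wood~\cite[Lemmas~21 and~22]{DW05}, for which suitable trees have to be built, colored, and ordered.
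We replace vertices by paths instead.
All pages can then be put side by side, where they do not interfere, and none of that machinery is needed.
The proofs below use no outside results.

The idea of copying the vertex set once per page is due to Kannan~\cite{Kan85}, who used this \df{unraveling} to turn $s$-stack graphs into $3$-stack graphs.
Dujmovi\'c, Sidiropoulos, and Wood~\cite[Section~3]{DSW16} describe it and adapt it to bipartite graphs in order to construct expanders.
We combine it with the known fact that shallow minors preserve bounded queue number~\cite{HW24}, and we choose the directions of the copies to suit mixed layouts.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$.
A graph $G$ is an \df{$r$-shallow minor} of a graph $H$ if there are pairwise disjoint sets $X_v\subseteq V(H)$ with \df{centers} $c_v\in X_v$, one for each $v\in V(G)$, such that
\begin{itemize}
\item every vertex of $X_v$ is at distance at most $r$ from $c_v$ in $H[X_v]$, and
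\item for every edge $uv$ of $G$, some edge of $H$ joins $X_u$ to $X_v$.
\end{itemize}
The following lemma is due, with a different bound, to Hickingbotham and Wood~\cite{HW24}.
The argument comes from the case of subdivisions~\cite{DW05,DMW19}.
We include it in full.

\begin{lemma}\label{lm:minor}
If $G$ is an $r$-shallow minor of a $C$-queue graph $H$, then $\qn(G)\le(2C)^{2r+2}$.
\end{lemma}

\begin{proof}
Fix a $C$-queue layout of $H$, and order the vertices of $G$ as their centers are ordered.
For each edge $uv$ of $G$ with $u<v$, choose a path from $c_u$ to $c_v$ in $H[X_u\cup X_v]$ with at most $2r+1$ edges.
The \df{type} of $uv$ is the sequence that lists, for each step of this path, the queue it uses and whether it goes left or right.
There are at most $\sum_{\ell=1}^{2r+1}(2C)^\ell\le(2C)^{2r+2}$ types, so it suffices to show that the edges of one type form a queue.

Suppose that $uv$ and $xy$ have the same type and $u<x<y<v$.
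Their paths are vertex-disjoint, since $X_u,X_v,X_x,X_y$ are disjoint.
Walk along the two paths simultaneously.
In each step the walkers use disjoint edges of the same queue in the same direction.
They cannot exchange their relative order, as these two edges would then nest.
Thus $c_u<c_x$ implies $c_v<c_y$, which contradicts $y<v$.
\end{proof}

In all our constructions, the vertex order of $H$ is a concatenation of \df{blocks}.
Each block is a copy of one fixed ordered set and is either \df{forward} (in the given order) or \df{reversed}.
To \df{link} two blocks is to join, for each element $v$, the two copies of $v$ by an edge, called a \df{link}.
The set $X_v$ always consists of all copies of $v$.

\section{Non-Separated Layouts}

The links between consecutive blocks form one queue if all blocks are forward, and two stacks if the directions alternate.
These two choices give the two nontrivial implications.

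\NonSep*

\begin{proof}
Both (4)$\Rightarrow$(3) and (1)$\Rightarrow$(2) are specializations.
We close the cycle by proving (3)$\Rightarrow$(1) and (2)$\Rightarrow$(4).
The blocks are copies of $V(G)$, ordered as in the given layout, and $v_i$ denotes the copy of $v$ in the block $V_i$.

\smallskip
\textbf{(3)$\Rightarrow$(1).}
Let $G$ have a layout with stacks $P_1,\dots,P_s$.
Build $H$ from forward blocks $V_1,\dots,V_s$ by linking consecutive blocks and adding the edge $u_iv_i$ for each $uv\in P_i$.

The ends of every link are exactly $|V(G)|$ positions apart, so the links form a queue.
The copies of $P_1,\dots,P_s$ are stacks in disjoint intervals, so together they form a stack.
Hence $H$ is a $1$-stack $1$-queue graph.
Each $X_v$ induces a path on $s$ vertices, so $G$ is an $s$-shallow minor of $H$.
By (3) and \cref{lm:minor}, $\qn(G)\le(2C)^{2s+2}$.

\smallskip
\textbf{(2)$\Rightarrow$(4).}
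Let $G$ have a mixed layout with pages $P_1,\dots,P_k$, where $k=s+q$.
Build $H$ from blocks $V_1,\dots,V_{2k}$, the odd ones forward and the even ones reversed.
Link consecutive blocks, and for each $uv\in P_i$ with $u<v$ add the edge
\[
u_{2i-1}v_{2i-1}\quad\text{if $P_i$ is a stack,}
\qquad\qquad
u_{2i-1}v_{2i}\quad\text{if $P_i$ is a queue.}
\]

The links between $V_j$ and $V_{j+1}$ pairwise nest, and the intervals $V_j\cup V_{j+1}$ with $j$ of a fixed parity are disjoint.
So the links form two stacks.
The edges coming from $P_i$ form a stack as well.
This is clear if $P_i$ is a stack.
If $P_i$ is a queue and $u_{2i-1}v_{2i}$ crosses $x_{2i-1}y_{2i}$, say with $u<x$, then $v_{2i}$ precedes $y_{2i}$ in the reversed block $V_{2i}$.
Then $u<x<y<v$, so $uv$ and $xy$ nest, which is impossible.
These $k$ stacks lie in the disjoint intervals $V_{2i-1}\cup V_{2i}$, so their union is a third stack.

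Hence $H$ is a $3$-stack graph.
Each $X_v$ induces a path on $2k$ vertices, so $G$ is a $k$-shallow minor of $H$.
By (2) and \cref{lm:minor}, $\qn(G)\le(2C)^{2k+2}$.
\end{proof}

The theorem asks only for some function $f$.
The functions above are exponential, whereas the trees of logarithmic height in~\cite{DW05,KKPU25} give polynomial ones.
This can be recovered afterwards by linking the blocks along a binary tree.

\begin{proposition}\label{prop:poly}
If the statements of \cref{thm:nonsep} hold, then they hold with polynomial $f$.
\end{proposition}

\begin{proof}
Given pages $P_1,\dots,P_k$ of $G$, take forward blocks $V_1,\dots,V_k$ and copy $P_i$ into $V_i$.
The copied stacks form one stack and the copied queues form one queue.
Link $V_i$ to $V_{2i}$ and to $V_{2i+1}$ whenever these exist.
The maps $v_i\mapsto v_{2i}$ and $v_i\mapsto v_{2i+1}$ are increasing, so the links form two more queues.
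With centers in $V_1$, we see that $G$ is a $\lfloor\log_2k\rfloor$-shallow minor of a $1$-stack $3$-queue graph.
By \cref{lm:minor}, $\qn(G)\le(2f(1,3))^{2\log_2k+2}$, which is polynomial in $k$.
\end{proof}

\section{Separated Layouts}

Consider a separated layout of $G$ with vertex order $a_1,\dots,a_n,b_1,\dots,b_n$, and identify the edge $a_xb_y$ with the pair $(x,y)$.
Two edges $(x,y)$ and $(x',y')$ with $x<x'$ cross if $y<y'$ and nest if $y>y'$.
So the queues are the weakly increasing sets of pairs and the stacks are the weakly decreasing ones.
In particular, reversing one of the two parts turns a queue into a stack.

Let $G^*$ be the graph on $[n]$ in which distinct $x$ and $y$ are adjacent if $(x,y)$ or $(y,x)$ is an edge of $G$.
A vertex order of $G^*$ orders both parts of $G$ in the same way, which is what statement (2) of \cref{thm:sep} asks for.

\begin{lemma}\label{lm:same}
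If $G^*$ has a $K$-queue layout with order $\pi(1)\prec\dots\prec\pi(n)$, then $G$ has a $(2K+1)$-queue layout with order $a_{\pi(1)},\dots,a_{\pi(n)},b_{\pi(1)},\dots,b_{\pi(n)}$.
\end{lemma}

\begin{proof}
The edges $(x,x)$ form one queue.
Classify every other edge $(x,y)$ by the queue of $G^*$ that contains $xy$ and by whether $x\prec y$.
If two edges $(x,y)$ and $(x',y')$ of one class nest, then we may assume $x\prec x'$ and $y'\prec y$.
Depending on the class, $x\prec x'\prec y'\prec y$ or $y'\prec y\prec x\prec x'$.
In both cases $xy$ and $x'y'$ nest in a queue of $G^*$, a contradiction.
\end{proof}

It remains to unravel $G^*$.
We borrow two devices from~\cite{KKPU25}: adding the identity matching as an extra queue, and lining up stacks along an antidiagonal of blocks.

\begin{lemma}\label{lm:unravel}
If the layout of $G$ has $s$ stacks and $q$ queues, then $G^*$ is an $(s+2q+2)$-shallow minor of a separated $1$-stack $2$-queue graph.
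\end{lemma}

\begin{proof}
Put $t=q+1$ and $m=s+2t$.
Let $P_1=\{(x,x):x\in[n]\}$, let $P_2,\dots,P_t$ be the queues of $G$, and let $P_{t+1},\dots,P_{t+s}$ be its stacks.
The graph $H$ has blocks $L_1,\dots,L_m,R_1,\dots,R_m$ in this order, each a copy of $[n]$.
The blocks $L_i$ and $R_i$ are reversed for $i\le t$ and forward for $i>t$.
The edge set of $H$ is the union of the following three sets; see \cref{fig:blocks}.
\begin{itemize}
\item $Q$ consists of the links between $L_i$ and $R_i$, for $i\in[m]$.
\item $Q'$ consists of the links between $L_{i+1}$ and $R_i$, for $i\in[m-1]\setminus\{t\}$.
\item $S$ joins the copy of $x$ in $L_i$ to the copy of $y$ in $R_{m+1-i}$, for $i\in[t+s]$ and $(x,y)\in P_i$.
\end{itemize}
Every edge joins an $L$-block to an $R$-block, so the order is separated.
An edge that lies in two of the sets is assigned to either one.

In each of $Q$ and $Q'$, linked blocks have the same direction, and both ends move to later blocks as $i$ grows.
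So $Q$ and $Q'$ are queues.
For $i\in[t+s]$ we have $m+1-i>t$, so $R_{m+1-i}$ is forward, while $L_i$ is reversed exactly if $P_i$ is one of the queues $P_1,\dots,P_t$.
Hence the copy of each $P_i$ is a stack.
Edges from the copies of different $P_i$ nest, so $S$ is a stack.

The links join the copies of $x$ into two paths, one through $L_1,R_1,\dots,L_t,R_t$ and one through $L_{t+1},R_{t+1},\dots,L_m,R_m$.
The edge from $(x,x)\in P_1$ joins their ends in $L_1$ and $R_m$.
Thus $X_x$ is spanned by a path on $2m$ vertices, which has radius $m$.
Finally, every edge $(x,y)$ of $G$ gives an edge of $S$ between $X_x$ and $X_y$.
So $G^*$ is an $m$-shallow minor of $H$.
\end{proof}

\begin{figure}[tb]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|ccc|}
\cline{2-6}
R_5 & P_1 &     &         &    & Q  \\
R_4 &     & P_2 &         & Q  & Q' \\
R_3 &     &     & P_3,\,Q & Q' &    \\
\cline{2-6}
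R_2 &     & Q   &         &    &    \\
R_1 & Q   & Q'  &         &    &    \\
\cline{2-6}
\multicolumn{1}{c}{} & L_1 & \multicolumn{1}{c}{L_2} & L_3 & L_4 & \multicolumn{1}{c}{L_5}
\end{array}
\]
\caption{The blocks in \cref{lm:unravel} for $s=q=1$. Those with index $1$ or $2$ are reversed. The identity $P_1$, the queue $P_2$, and the stack $P_3$ together make up the stack $S$.}
\label{fig:blocks}
\end{figure}

\Sep*

\begin{proof}
The implications (1)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5) are specializations, and (2)$\Rightarrow$(1) follows by padding the smaller part with isolated vertices.
Now assume (5), and let $G$ be as in (2).
\Cref{lm:unravel,lm:minor} give $\qn(G^*)\le(2C)^{2s+4q+6}$.
By \cref{lm:same}, statement (2) holds with $f(s,q)=2(2C)^{2s+4q+6}+1$.
\end{proof}

As before, a binary tree of links improves the bound.

\begin{proposition}
If the statements of \cref{thm:sep} hold, then they hold with polynomial $f$.
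\end{proposition}

\begin{proof}
It is enough to treat (2).
Given pages $P_1,\dots,P_k$ of $G$, take forward copies $L_1,\dots,L_k,R_1,\dots,R_k$ of $[n]$.
Link $R_i$ to $L_i$, $L_{2i}$, and $L_{2i+1}$ whenever these exist, which takes three queues.
Copy $P_i$ between $L_i$ and $R_i$ if it is a queue, and between $L_i$ and $R_{k+1-i}$ if it is a stack.
This takes one more queue and one stack.
With centers in $L_1$, the graph $G^*$ is a $(2\lfloor\log_2k\rfloor+1)$-shallow minor of a separated $1$-stack $4$-queue graph.
By (1) and \cref{lm:minor}, $\qn(G^*)\le(2f(1,4))^{4\log_2k+4}$, and \cref{lm:same} finishes the proof.
\end{proof}

\section{Conclusions and Open Questions}

Both equivalence theorems of~\cite{KKPU25} follow from one contraction lemma and explicit arrangements of blocks.
Our graphs are not subdivisions, so the subdivision results of~\cite{DW05,KKPU25} keep their independent interest.
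\Cref{open:stack,open:mixed,open:sep} themselves are not settled here, and we close with three questions.

\begin{enumerate}
\item Is the queue number bounded for $1$-stack $1$-queue layouts in which all queue edges have the same length?
Our proof of (3)$\Rightarrow$(1) in \cref{thm:nonsep} uses only such layouts, so this case is already equivalent to \cref{open:stack}.

\item Is the queue number bounded for separated $1$-stack $2$-queue graphs?
This was asked in~\cite{KKPU25}, and by \cref{thm:sep} it is equivalent to \cref{open:sep}.
With one queue fewer the answer is known, as separated $1$-stack $1$-queue graphs have queue number at most $4$~\cite{KKPU25}.

\item Is there a constant $r$ such that every $1$-stack $1$-queue graph is an $r$-shallow minor of a separated $r$-stack $r$-queue graph?
If so, \cref{lm:minor} would merge \cref{thm:nonsep,thm:sep} into a single list.
A stronger property, for bipartite graphs and without taking minors, is asked for in~\cite{KKPU25}.
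\end{enumerate}

\end{document}
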